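# The exact size of Wiman–Valiron discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler showed that, for sufficiently regular $\psi$, the Wiman–Valiron approximation holds in discs of radius $r/\sqrt{\psi(a(r))}$ if $\int^\infty dt/\psi<\infty$, and may fail otherwise. We replace this alternative by one inequality, valid for every nondecreasing unbounded $\psi$. The exceptional radii up to $R$ have logarithmic measure at most $(\frac12+\varepsilon)\int^{a(R)}dt/\psi+O(1)$, and the constant $\frac12$ is best possible whenever the integral diverges. We obtain the exact constant in the radius for functions of finite order. We also show that the error in Bergweiler's theorem is integrable, and that the extra logarithm in Hayman's radius for the central index is necessary.

## 1. Introduction and results

Let $D$ be a *direct tract* of $f$. Thus $D$ is an unbounded domain with piecewise smooth boundary and unbounded complement, $f$ is holomorphic in $D$ and continuous in $\overline D$, and, after division by a constant, $|f|=1$ on $\partial D$ and $|f|>1$ in $D$.

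Let $M(r)$ be the maximum of $|f|$ on $D\cap\{|z|=r\}$, with $M(r)=1$ if this set is empty. Let $z_r$ denote any point where it is attained, and let $a(r)$ be the right derivative of $\log M(r)$ with respect to $\log r$. Then $a(r)$ is nondecreasing, and $a(r)\to\infty$ by a theorem of Fuchs (see [1, §1]). Connectedness of $D$ is never used below, so for a transcendental entire function one may also take $D=\{|f|>1\}$. We write $\operatorname{lm}F=\int_F dr/r$.

### Previous results

The question is for which $\psi$ one has

$$
f(z)\sim \Big(\frac z{z_r}\Big)^{a(r)}f(z_r)\qquad\text{for } |z-z_r|\le \frac r{\sqrt{\psi(a(r))}}
\tag{1}
$$

as $r\to\infty$ outside a set of finite logarithmic measure. Following Macintyre's work on entire functions [6], Bergweiler, Rippon and Stallard [2] proved (1) for $\psi(t)=t^{1+\varepsilon}$. The best general result known to me is due to Bergweiler [1]:

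* Formula (1) holds if $\int^\infty dt/\psi<\infty$ and $0<K\le t\psi'/\psi\le L<2$.
* If $\int^\infty dt/\psi=\infty$ and $1\le t\psi'/\psi\le L<6/5$, there is an entire function for which every disc of this radius centred on $|z|=r$ contains a zero, for all large $r$.

Later work treats the unit disc [5] and certain subharmonic functions [3]. Waterman [8] obtains larger discs under additional hypotheses, such as simple connectivity of $D$. For entire functions of finite order, zero-free discs of radius comparable to $r/\sqrt{\log M(r)}$, for suitable $r$, go back to [6]. Ostrovskii and Üreyen [7] obtain smaller discs for all large $r$.

With the central index $\nu(r)$ in place of $a(r)$, the best result is Hayman's [4] (see [1, §1]). It allows $\psi=\psi_0\log\psi_0$, where
$$\psi_0(t)=t\,\log t\cdots\log_{m-1}t\,(\log_m t)^{1+\varepsilon}$$
and $\log_m$ is the iterated logarithm.

### New results

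A *gauge* is any nondecreasing unbounded function $\psi:[0,\infty)\to(0,\infty)$. Put
$$I(T)=\int_0^T\frac{dt}{\psi(t)}.$$
Let $d(r)$ be the largest $\delta$ such that $z_re^\tau\in D$ for all $|\tau|<\delta$ and every choice of $z_r$. For $|\tau|<d(r)$ define
$$g_r(\tau)=\log\frac{f(z_re^\tau)}{f(z_r)}-a(r)\tau,\qquad g_r(0)=0 .$$
Since $|z_re^\tau-z_r|\sim r|\tau|$ as $\tau\to0$, using logarithmic instead of Euclidean discs does not affect the sharp constants below.

**Theorem 1.** *Let $D$ be a direct tract of $f$, let $\psi$ be a gauge and let $\varepsilon>0$. There is a set $F\subset[1,\infty)$ with*
$$\operatorname{lm}(F\cap[1,R])\le\Big(\frac12+\varepsilon\Big)I(a(R))+O(1)\qquad(R\to\infty)\tag{2}$$
*such that for $r\in[1,\infty)\setminus F$ we have $d(r)\ge\psi(a(r))^{-1/2}$ and*
$$|g_r(\tau)|\le\frac{2s^2}{1-s^2}\qquad\text{whenever } s:=|\tau|\sqrt{\psi(a(r))}<1.\tag{3}$$

Convergence of the integral is not assumed. So Theorem 1 gives discs larger than those of [1], on a set of positive upper logarithmic density, whenever $I(\infty)=\infty$ and $\liminf I(a(r))/\log r<2$. This threshold is exact for every such gauge.

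**Theorem 2.** *Let $\psi$ be a gauge with $I(\infty)=\infty$.*

*(a) For each $\varepsilon>0$ there is an entire $f$ with a direct tract such that $I(a(r))\le(2+\varepsilon)\log r$ for large $r$, and such that $f(z_re^\tau)$ has a zero in $|\tau|<\psi(a(r))^{-1/2}$ for every $z_r$ and all $r$ outside a set of finite logarithmic measure. Hence $\frac12$ in (2) cannot be decreased.*

*(b) Suppose also that $\sqrt\psi$ is locally Lipschitz with derivative tending to $0$. (This holds if $0\le t\psi'/\psi\le L<2$.) Then there is an entire $f$ with a direct tract such that, with no exceptional set,*
$$I(a(r))=2\log r+o(1),\qquad d(r)\sim\psi(a(r))^{-1/2}.$$

Unlike the example in [1], these examples concern only discs centred at the points $z_r$, which are the discs occurring in (1).

**Theorem 3.** *Let $D$ be a direct tract with $\lambda=\liminf \log\log M(r)/\log r<\infty$. Then*
$$\limsup_{r\to\infty}d(r)\sqrt{a(r)}\ge\sqrt{\frac2\lambda},\qquad
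\limsup_{r\to\infty}d(r)\sqrt{\log M(r)}\ge\frac{\sqrt2}{\lambda}.\tag{4}$$
*For $c>0$, the set where $d(r)\ge c/\sqrt{a(r)}$ has upper logarithmic density at least $1-\lambda c^2/2$. For every $\lambda\in(0,\infty)$ there is an entire function of order and lower order $\lambda$ for which both limits in (4) exist and equality holds in both.*

In the convergent case we strengthen the conclusion of Bergweiler's theorem and drop its regularity hypothesis. Put
$$E(r)=\min\Big\{1,\ \sup\big|e^{g_r(\tau)}-1\big|\Big\},$$
where the supremum is over all $z_r$ and all $|\tau|<\psi(a(r))^{-1/2}$. Put $E(r)=1$ if there is no $z_r$ or if $d(r)<\psi(a(r))^{-1/2}$.

**Theorem 4.** *There is an absolute constant $C$ such that, for every direct tract and every gauge,*
$$\int_1^R E(r)\,\frac{dr}r\le C\,I(a(R))+O(1).\tag{5}$$
*For an arbitrary gauge, (1) holds for all direct tracts, outside sets of finite logarithmic measure, if and only if $I(\infty)<\infty$.*

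One cannot replace $E$ by $E^p$ with $p<1$. Indeed, for $f=e^z$ and $\psi(t)\sim t(\log t)^{1/p}$ we have $E(r)\sim\frac12(\log r)^{-1/p}$.

Finally, the criterion for the central index is different.

**Theorem 5.** *Let $\psi$ be a gauge. Formula (1), with $\nu(r)$ in place of $a(r)$ in both places, holds for every transcendental entire function outside a set of finite logarithmic measure if and only if*
$$\int^\infty\frac{\log t}{\psi(t)}\,dt<\infty .$$

The sufficiency is essentially Hayman's theorem, freed from regularity assumptions. The necessity shows that $\varepsilon=0$ is impossible in his result, and that Bergweiler's theorem does not extend to the central index.

## 2. Four lemmas

Let $\Omega=\{w:e^w\in D\}$. Put $u(w)=\log|f(e^w)|$ in $\Omega$ and $u=0$ elsewhere. Then $u$ is continuous and subharmonic in $\mathbb C$, and $\Omega=\{u>0\}$. The function
$$\Phi(x)=\max_y u(x+iy)=\log M(e^x)$$
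is convex and nondecreasing, with right derivative $\Phi'(x)=a(e^x)$. The Riesz measure of a subharmonic function $v$ is $\Delta v/2\pi$.

The first lemma is a standard estimate of Cartan type.

**Lemma 1.** *Let $v$ be subharmonic near $\{|\tau|\le\rho\}$, with $v\le K$ on this disc and $v(0)=0$. Let $J$ be an interval of length $\ell$ such that the circles $|\tau-p|=s$, $s\in J$, lie in $\{|\tau|\le\rho/2\}$. Then on one of these circles*
$$v\ge-4K\log(4e^2\rho/\ell).$$

*Proof.* Take $\rho=1$. Let $\mu$ be the Riesz measure of $v$ and $G$ the Green function of the unit disc. The Poisson–Jensen formula gives
$$K-v(\tau)=H(\tau)+\int_{|\zeta|<3/4}G(\tau,\zeta)\,d\mu(\zeta),$$
where $H$ is nonnegative and harmonic in $|\tau|<3/4$. Setting $\tau=0$ gives $H(0)\le K$ and $\mu\{|\zeta|<3/4\}\le K/\log(4/3)\le4K$. By Harnack's inequality, $H\le5K$ on $|\tau|\le1/2$.

On $|\tau-p|=s$ we have $G(\tau,\zeta)\le\log\big(2/\big|s-|\zeta-p|\big|\big)$. The mean of this bound over $s\in J$ is at most $\log(4e/\ell)$. Hence $K-v\le5K+4K\log(4e/\ell)$ on some circle. ∎

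The use of integrality of the Riesz mass comes from [2].

**Lemma 2.** *If a disc is not contained in $\Omega$ but its boundary is, then $u$ has Riesz mass at least $1$ in the disc.*

*Proof.* The mass equals $\frac1{2\pi}\oint\partial u/\partial n$, which is the winding number of $f(e^w)$ along the boundary. So it is a nonnegative integer. If it were $0$, then $u$ would be harmonic in the disc and positive on its boundary, hence positive throughout. ∎

The next lemma is the source of the sharp constant.

**Lemma 3.** *For each $\theta\in(0,1)$ there is $L(\theta)$ with the following property. Let $b>0$, $\sigma=\sqrt{2/b}$ and $q\in\mathbb R$. Suppose that $\Phi(x-2\sigma)\ge L(\theta)$ and*
$$\Phi(x+t)\le\Phi(x)+qt+\tfrac12bt^2\qquad(|t|\le2\sigma).$$
*Then $d(e^x)\ge\theta\sigma$.*

*Proof.* Since $e^{(s^2-1)/2}>s$ for $0\le s<1$, we can fix $\delta\in(0,1-\theta)$ with
$$(1-\delta)e^{(s^2-1)/2}>s+\delta\qquad(0\le s\le\theta).\tag{6}$$
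Take $L(\theta)=5+16\log(8e^2/\delta)$. Let $\operatorname{Re}w=x$ and $u(w)=\Phi(x)$, and put
$$v(\zeta)=u(w+\sigma\zeta)-\Phi(x)-q\sigma\operatorname{Re}\zeta .$$
Then $v(0)=0$ and $v(\zeta)\le(\operatorname{Re}\zeta)^2\le4$ for $|\zeta|\le2$. At points of this disc where $u(w+\sigma\zeta)=0$, the hypotheses give
$$v(\zeta)\le4-\Phi(x+\sigma\operatorname{Re}\zeta)\le4-L(\theta).$$

Suppose that $u(w+\sigma p)=0$ for some $|p|<\theta$. By Lemma 1 there is a circle about $p$, of radius less than $\delta$, on which $v\ge5-L(\theta)$. Hence $u(w+\sigma\zeta)>0$ on that circle. By Lemma 2, $v$ has Riesz mass at least $1$ in $|\zeta-p|<\delta$.

The function
$$W(\zeta)=v(\zeta)-\operatorname{Re}\big(\tfrac12\zeta^2+\bar p\zeta\big)+\tfrac12|p|^2$$
has the same Riesz measure as $v$, and $W(\zeta)\le\frac12|\zeta-p|^2$. Apply the Poisson–Jensen formula to $W$ in the disc $|\zeta-p|<1$, at the point $0$. For $|\zeta-p|<\delta$ the Green function of this disc satisfies
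$$G(0,\zeta)=\log\frac{|1+\bar p(\zeta-p)|}{|\zeta|}\ge\log\frac{1-\delta}{|p|+\delta}.$$
Therefore
$$\tfrac12|p|^2=W(0)\le\tfrac12-\log\frac{1-\delta}{|p|+\delta},$$
contradicting (6). ∎

In place of a Borel-type growth lemma we use the one-dimensional form of the Aleksandrov–Bakelman–Pucci contact argument.

**Lemma 4.** *Let $\Psi:\mathbb R\to\mathbb R$ be convex, let $\alpha<\beta$, and let $b,H>0$. For all $x$ with $\alpha\le\Psi'(x)\le\beta$, outside a set of measure at most $(\beta-\alpha)/b+6H$, we have*
$$\Psi(x+t)\le\Psi(x)+\Psi'(x)t+\tfrac12bt^2\qquad(|t|\le H).$$

*Proof.* Let $V$ be a convex function whose right derivative is $\Psi'$ truncated to the range $[\alpha-3bH,\beta+3bH]$. Let $\Gamma$ be the set of $x$ for which there is $q$ with
$$V(x+t)\le V(x)+qt+\tfrac12bt^2\qquad\text{for all }t.\tag{7}$$
At such a point $V$ is differentiable and $q=V'(x)$. Since $V'$ is bounded, $\Gamma$ is closed.

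For $x<y$ in $\Gamma$, adding the inequalities (7) at $x$ and $y$ gives $V'(y)-V'(x)\le b(y-x)$. Thus $P(x)=x-V'(x)/b$ is nondecreasing on $\Gamma$. It maps $\Gamma$ onto $\mathbb R$, because for each $p$ the function $V(x)-\frac12b(x-p)^2$ attains its maximum at some $x\in\Gamma$, and then $P(x)=p$.

Consequently every component $(x,y)$ of $\mathbb R\setminus\Gamma$ is bounded and satisfies $P(x)=P(y)$, that is, $y-x=(V'(y)-V'(x))/b$. Summing over the components shows that $\mathbb R\setminus\Gamma$ has measure at most $(\beta-\alpha)/b+6H$.

Let $x\in\Gamma$ with $\alpha\le\Psi'(x)\le\beta$. Convexity and (7), applied with $2t$, give $|V'(x+t)-V'(x)|\le2b|t|$. So the truncation has no effect on $[x-H,x+H]$, and (7) gives the assertion. ∎

## 3. Proof of Theorem 1

Fix $0<\theta<1<\kappa$ with $\kappa/(2\theta^2)<\frac12+\varepsilon$. Put
$$T_k=\kappa^k,\qquad b_k=2\theta^2\psi(T_k),\qquad\sigma_k=\sqrt{2/b_k}.$$
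For $k\ge1$, Lemma 4 gives a set $E_k$ of measure at most $(T_{k+1}-T_k)/b_k+12\sigma_k$ such that
$$\Phi(x+t)\le\Phi(x)+\Phi'(x)t+\tfrac12b_kt^2\qquad(|t|\le2\sigma_k)\tag{8}$$
whenever $T_k\le\Phi'(x)<T_{k+1}$ and $x\notin E_k$. We may take $E_k\subset\{T_k\le\Phi'<T_{k+1}\}$.

Choose $x_*>0$ with $\Phi'(x_*)\ge T_1$ and $\Phi(x_*-2\sigma_1)\ge L(\theta)$. Let $F$ consist of those $r\ge1$ for which $\log r\le x_*$ or $\log r\in\bigcup E_k$.

Let $r=e^x\notin F$ and $T_k\le a(r)<T_{k+1}$. By Lemma 3,
$$d(r)\ge\theta\sigma_k=\psi(T_k)^{-1/2}\ge\psi(a(r))^{-1/2}.$$
For $s=|\tau|\sqrt{\psi(a(r))}<1$, inequality (8) gives $\operatorname{Re}g_r(\tau)\le\frac12b_k|\tau|^2\le s^2$. Hence $g_r'(0)=0$ and $|g_r/(2-g_r)|\le1$. Schwarz's lemma gives $|g_r/(2-g_r)|\le s^2$, which implies (3).

It remains to estimate $F$. Put $I_k=I(T_k)-I(T_{k-1})\ge(T_k-T_{k-1})/\psi(T_k)$. Then
$$\frac{T_{k+1}-T_k}{b_k}\le\frac{\kappa}{2\theta^2}I_k,\qquad
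\sigma_k\le\frac1\theta\Big(\frac{I_k}{T_k-T_{k-1}}\Big)^{1/2}.$$
Sum over the $k$ with $T_k\le a(R)$. Since $\sum(T_k-T_{k-1})^{-1}<\infty$, the Cauchy–Schwarz inequality gives
$$\operatorname{lm}(F\cap[1,R])\le x_*+\frac\kappa{2\theta^2}I(a(R))+O\big(\sqrt{I(a(R))}\big).$$
This implies (2). ∎

## 4. Extremal functions

The extremal case of Lemma 3 is modelled by $\zeta e^{\zeta^2/2}$. Its weighted modulus
$$|\zeta e^{\zeta^2/2}|\,e^{-(\operatorname{Re}\zeta)^2}=|\zeta|e^{-|\zeta|^2/2}$$
is maximal on the whole unit circle, at distance $1$ from the zero. We add up widely separated copies of this function, arranged so that every large circle $|z|=r$ meets one of the circles of maxima.

**Proposition.** *Let $B:[0,\infty)\to(0,\infty)$ tend to $\infty$, with $\int_0^\infty dt/B=\infty$. Suppose that $\sqrt B$ is locally Lipschitz with derivative tending to $0$. Put*
$$X(t)=\int_0^t\frac{ds}{B(s)},\qquad A=X^{-1},\qquad\varphi(x)=\int_0^xA(s)\,ds.$$
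*There is an entire function $f$ with a direct tract that contains all its maximum modulus points of large modulus, such that as $x=\log r\to\infty$,*
$$\log M(r)=\varphi(x)+O(1),\qquad a(r)=A(x)+O\big(\sqrt{B(A(x))}\big),\qquad d(r)\sim\sqrt{\frac2{B(A(x))}}.$$
*Moreover, for every $z_r$, the function $f(z_re^\tau)$ has a zero with $|\tau|\sim d(r)$.*

The hypotheses imply
$$\sqrt{B(t)}=o(t),\qquad B\big(t+s\sqrt{B(t)}\big)\sim B(t)\quad\text{locally uniformly in }s.\tag{9}$$

*Proof.* **Step 1: the weight.** Define integers by $n_1=1$ and $n_{j+1}=n_j+\lceil\sqrt{B(n_j)}\rceil$. Put
$$b_j=B(n_j),\qquad\sigma_j=\sqrt{2/b_j},\qquad x_j=X(n_j).$$
Then $x_j\to\infty$, $\sigma_j\to0$, $\sigma_{j+1}\sim\sigma_j$ and $x_{j+1}-x_j\sim\sigma_j/\sqrt2$.

By (9) we can choose $\Lambda_j\to\infty$ so slowly that $N_j:=\Lambda_j\sqrt{b_j}=o(n_j)$ and $B(t)\sim b_j$ uniformly for $|t-n_j|\le2N_j$. After discarding finitely many terms and renumbering, we have for all $j$:

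* $2N_j\le n_j$, and $B(t)\ge\frac34b_j$ for $|t-n_j|\le2N_j$;
* $(n_{j+1}-n_j)(x_{l+1}-x_l)\ge\frac12$ for $|l-j|=1$.

Let $Q_j(x)=\varphi(x)-\varphi(x_j)-n_j(x-x_j)\ge0$. We need three facts:
$$Q_j(x_j+\sigma_j\xi)=(1+o(1))\xi^2\qquad(|\xi|\le\Lambda_j),\tag{10}$$
$$k(x-x_j)-\tfrac34Q_j(x)\le\frac{8k^2}{9b_j}\qquad(x\ge0,\ |k|\le N_j),\tag{11}$$
$$Q_j(x)\ge\tfrac12(|m-j|-2)\qquad(x_m\le x<x_{m+1}).\tag{12}$$

Formula (10) follows from $\varphi''=B\circ A$.

For (11), let $|p|\le2N_j$. The function $p(x-x_j)-Q_j(x)$ is maximal at $x=X(n_j+p)$, where it equals
$$\int_0^p\big(X(n_j+s)-x_j\big)\,ds\le\frac{2p^2}{3b_j}.$$
Take $p=4k/3$ and multiply by $3/4$.

For (12), write $Q_j(x)=\int_{x_j}^x(A-n_j)$. If $j<l<m$, then $A-n_j\ge n_l-n_{l-1}$ on $[x_l,x_{l+1}]$. If $m<l\le j-2$, then $n_j-A\ge n_{l+2}-n_{l+1}$ there. Each such interval contributes at least $\frac12$.

**Step 2: building blocks.** Let
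$$P_j(\tau)=\frac{\sigma_j}{\sqrt{2\pi}}\sum_{|k|\le N_j}k\sigma_j\,e^{-(k\sigma_j)^2/2}e^{k\tau}.$$
Since $\sigma_j\to0$ and $N_j\sigma_j\to\infty$, convergence of Riemann sums gives
$$P_j(\sigma_j\zeta)\to\frac1{\sqrt{2\pi}}\int_{\mathbb R}se^{-s^2/2+s\zeta}\,ds=\zeta e^{\zeta^2/2}\tag{13}$$
locally uniformly in $\mathbb C$.

For real $\xi$ with $|\xi|\le K$, the functions $s\mapsto se^{-s^2/2+s\xi}$ have uniformly bounded supremum and total variation. Sums of consecutive terms $e^{iky}$ are bounded by $\pi/|y|$ for $0<|y|\le\pi$. Summation by parts therefore gives
$$|P_j(\sigma_j\xi+iy)|\le\frac{C_K\,\sigma_j}{\operatorname{dist}(y,2\pi\mathbb Z)}\qquad(|\xi|\le K).\tag{14}$$

Choose $\ell_j\to\infty$ so slowly that
$$\ell_j\sigma_j\to0,\qquad\ell_j=o(\Lambda_j),\qquad\ell_j^3=o(\varphi(x_j-1)).$$
Put $y_1=0$, $y_{j+1}=y_j+\ell_j\sigma_j$ and $w_j=x_j+iy_j$. For each fixed integer $l\ne0$ we have $y_{j+l}-y_j\to0$, and hence
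$$\operatorname{dist}(y_{j+l}-y_j,2\pi\mathbb Z)/\sigma_j\to\infty.\tag{15}$$
Define
$$f(e^w)=\sum_jF_j(w),\qquad F_j(w)=e^{\varphi(x_j)+n_j(w-w_j)}P_j(w-w_j).$$
Each $F_j$ is a polynomial in $e^w$. Let $x=\operatorname{Re}w\ge x_1$. Since $(k\sigma_j)^2/2=k^2/b_j$, inequality (11) gives
$$|F_j(w)|e^{-\varphi(x)}=e^{-Q_j(x)}|P_j(w-w_j)|
\le e^{-Q_j(x)/4}\,\sigma_j\sum_k|k\sigma_j|e^{-(k\sigma_j)^2/18}\le Ce^{-Q_j(x)/4}.\tag{16}$$
By (12), the series converges uniformly on every large circle. So $f$ is entire, and
$$U(w):=|f(e^w)|e^{-\varphi(\operatorname{Re}w)}$$
is bounded for $\operatorname{Re}w\ge x_1$.

**Step 3: maximum points and zeros.** Let $\operatorname{Re}w\to\infty$, and define $m$ by $x_m\le\operatorname{Re}w<x_{m+1}$. By (12) and (16), the terms with $|j-m|>K$ contribute $O(e^{-K/8})$ to $U(w)$. For fixed $j-m$, estimate (14) shows that the contribution of $F_j$ tends to $0$ if $\operatorname{dist}(\operatorname{Im}w-y_j,2\pi\mathbb Z)/\sigma_j\to\infty$. Together with (10), (13) and (15), this gives two conclusions.

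(i) Locally uniformly in $\zeta$,
$$f(e^{w_j+\sigma_j\zeta})e^{-\varphi(x_j)-n_j\sigma_j\zeta}\to\zeta e^{\zeta^2/2},\qquad U(w_j+\sigma_j\zeta)\to|\zeta|e^{-|\zeta|^2/2}.$$

(ii) Suppose $U(w)$ stays bounded away from $0$ along a sequence with $\operatorname{Re}w\to\infty$. Then along a subsequence $w\equiv w_j+\sigma_j\zeta\pmod{2\pi i}$, with $j\to\infty$ and $\zeta$ bounded.

Since $x_{j+1}-x_j<\sigma_j$ for large $j$, every line $\operatorname{Re}w=x$ with $x$ large meets one of the circles $|w-w_j|=\sigma_j$. By (i), the maximum of $U$ on this line is at least $e^{-1/2}-o(1)$. In particular $\log\max_{|z|=e^x}|f(z)|=\varphi(x)+O(1)$.

The function $|\zeta|e^{-|\zeta|^2/2}$ attains its maximum $e^{-1/2}$ only for $|\zeta|=1$. So (i) and (ii) show that all maximum modulus points have the form
$$\exp(w_j+\sigma_j\zeta),\qquad|\zeta|=1+o(1).\tag{17}$$
By (i) and Hurwitz's theorem, $f(e^{w_j+\sigma_j\zeta})$ has a zero at some $\zeta=o(1)$. Also, for each fixed $\eta>0$ and large $j$, its modulus exceeds $1$ on $\eta\le|\zeta|\le3$. Thus the distances in the $w$-plane from the points (17) to the zeros, and to the set $\{|f|\le1\}$, are both asymptotic to $\sigma_j\sim\sqrt{2/B(A(x))}$.

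**Step 4: the maximum points lie in one tract.** For large $j$, the annulus
$$\mathcal A_j=\{\sigma_j/2<|w-w_j|<2\sigma_j\}$$
lies in $\{|f(e^w)|>1\}$. By (17), it suffices to join $\mathcal A_j$ to $\mathcal A_{j+1}$ within this set.

Put $w'=w_j+i\sigma_j$, so that $\log|f(e^{w'})|=\varphi(x_j)+O(1)$. Let
$$v(\tau)=\log|f(e^{w'+\tau})/f(e^{w'})|-n_j\operatorname{Re}\tau .$$
On $|\tau|\le\rho:=4\ell_j\sigma_j$ we have $v\le Q_j(x_j+\operatorname{Re}\tau)+O(1)=O(\ell_j^2)$, by (10).

Consider the circles centred at $(w_j+w_{j+1})/2$ with radius within $\sigma_j/4$ of $|w_{j+1}-w_j|/2\sim\ell_j\sigma_j/2$. For large $j$, they lie within distance $\rho/2$ of $w'$ and meet both annuli. By Lemma 1, $v\ge-O(\ell_j^2\log\ell_j)$ on one of them. On that circle, (10) gives
$$\log|f(e^{w'+\tau})|\ge\varphi(x_j+\operatorname{Re}\tau)-O(\ell_j^3)\ge\varphi(x_j-1)-O(\ell_j^3)>0.$$

So one component $D$ of $\{|f|>1\}$ contains all maximum modulus points of large modulus. It is a direct tract, since $f$ has infinitely many zeros. Step 3 now gives the assertions about $M(r)$, $d(r)$ and the zeros.

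Finally, let $|x-x_j|\le\sigma_j$. By convexity, $\Phi'(x)$ lies between the difference quotients of $\Phi$ over $[x-\sigma_j,x]$ and $[x,x+\sigma_j]$. Since $\Phi=\varphi+O(1)$ and $\varphi''\sim b_j$ there, both quotients are $A(x)+O(\sqrt{b_j})$. ∎

### Proof of Theorem 2

For (b), apply the Proposition with $B=2\psi$. By (9), $B(a(r))\sim B(A(x))$ and $X(a(r))=x+o(1)$. Since $X=I/2$, the assertion follows.

For (a), fix $\kappa>1$ with $2\kappa^2<2+\varepsilon$, and put
$$B_0(t)=2\kappa\int_0^1\psi(\kappa t+s)\,ds.$$
This function is continuous and nondecreasing, and $2\kappa\psi(\kappa t)\le B_0(t)\le2\kappa\psi(\kappa t+1)$. Define
$$Y(t)=\min_{s\ge0}\big(B_0(s)^{3/4}+(t-s)_+\big)=t+\min_{0\le s\le t}\big(B_0(s)^{3/4}-s\big),\qquad B=Y^{4/3}.$$
By the first formula, $Y$ is positive, nondecreasing, unbounded and $1$-Lipschitz, and $B\le B_0$. Hence $(\sqrt B)'=\frac23Y^{-1/3}Y'\to0$ and $\int^\infty dt/B=\infty$. Let $f$ be given by the Proposition.

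By the second formula, $Y'=1$ on the open set $S=\{B<B_0\}$. Therefore
$$\operatorname{meas}\{x:A(x)\in S\}=\int_S\frac{dt}{B}=\int_S\frac{Y'}{Y^{4/3}}\,dt<\infty.$$
For large $x=\log r$ we have $a(r)\le\kappa A(x)$. If also $A(x)\notin S$, then $B(A(x))\ge2\kappa\psi(a(r))$. So $f(z_re^\tau)$ has a zero with
$$|\tau|\le(1+o(1))\big(\kappa\psi(a(r))\big)^{-1/2}<\psi(a(r))^{-1/2}.$$
Finally, for large $r$,
$$\log r=\int_0^{A(x)}\frac{dt}B\ge\int_0^{A(x)}\frac{dt}{2\kappa\psi(\kappa t+1)}\ge\frac{I(a(r))-I(1)}{2\kappa^2}.\qquad∎$$

## 5. Proof of Theorem 3

Since $\Phi'(x)\le\Phi(x+1)$, we have $\liminf\log a(r)/\log r\le\lambda$. Apply Theorem 1 with $\psi(t)=\max(t,1)/c^2$, for which $I(T)=c^2\log T+O(1)$. This gives the density statement, and hence the first inequality in (4).

For the second we use a variant of Pólya peaks. Fix $\kappa'>\kappa>\lambda$, so that $\liminf\Phi(y)e^{-\kappa y}=0$. Given a large $\alpha$, choose $\beta>\alpha$ with
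$$\Phi(\beta+1)<\Phi(\alpha)\cosh\kappa(\beta-\alpha).$$
The function $\Phi(y)/\cosh\kappa(y-\alpha)$ is at most $\Phi(\alpha)$ for $y\le\alpha$ and for $\beta\le y\le\beta+1$. So its maximum over $(-\infty,\beta+1]$ is attained at some $x\in[\alpha,\beta]$. With $\gamma=\tanh\kappa(x-\alpha)\in[0,1)$, we obtain
$$\Phi(x+t)\le\Phi(x)(\cosh\kappa t+\gamma\sinh\kappa t)\le\Phi(x)\big(1+\gamma\kappa t+\tfrac12\kappa'^2t^2\big)$$
for $|t|\le t_0$, where $t_0>0$ depends only on $\kappa$ and $\kappa'$.

For fixed $\theta<1$ and large $\alpha$, Lemma 3 applies with $b=\kappa'^2\Phi(x)$. It gives $d(e^x)\sqrt{\Phi(x)}\ge\theta\sqrt2/\kappa'$. Let $\alpha\to\infty$, and then let $\theta\to1$ and $\kappa'\to\lambda$.

For equality, take $B(t)=\lambda(t+1)$ in the Proposition. Then
$$a(r)\sim r^\lambda,\qquad\log M(r)\sim r^\lambda/\lambda,\qquad d(r)\sim\sqrt{2/\lambda}\;r^{-\lambda/2}.\qquad∎$$

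## 6. Proof of Theorem 4

Fix $x_0$ with $\Phi(x_0)\ge11$. For $x\ge x_0+1$, let $h=h(x)$ be the largest number in $(0,x-x_0]$ with
$$\Phi(x+h)+\Phi(x-h)-2\Phi(x)\le\tfrac12.\tag{18}$$

**A pointwise bound.** Suppose that $\Phi$ is differentiable at $x$, which excludes only countably many $x$. Let $r=e^x$ and $e^w=z_r$. By (18) and convexity, $\Phi(x+t)\le\Phi(x)+a(r)t+\frac12$ for $|t|\le h$. So on $|\tau|\le h$ the function
$$v(\tau)=u(w+\tau)-\Phi(x)-a(r)\operatorname{Re}\tau$$
satisfies $v\le\frac12$ and $v(0)=0$. Moreover $v\le\frac12-11$ wherever $u(w+\tau)=0$.

Lemma 1 gives a circle about $0$, of radius between $h/4$ and $h/2$, on which $v\ge-2\log(16e^2)>-10$. Thus $u(w+\tau)>0$ on it. By Jensen's formula, the Riesz mass inside it is at most $1/(2\log2)<1$. Lemma 2 now gives $d(r)\ge h/4$.

On $|\tau|<h/4$ we have $\operatorname{Re}g_r\le\frac12$. Differentiability of $\Phi$ gives $\operatorname{Re}g_r(\tau)\le o(|\tau|)$, so $g_r'(0)=0$. By Schwarz's lemma, $|g_r/(1-g_r)|\le16|\tau|^2/h^2$. For $|\tau|\le h/8$ it follows that $|e^{g_r}-1|\le64|\tau|^2/h^2$. Hence
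$$E(r)\le\min\Big\{1,\frac{64}{\psi(a(r))h(x)^2}\Big\}.\tag{19}$$

**An integral bound.** We claim that for $T\ge1$,
$$\int_{\{x\ge x_0+1,\ \Phi'(x)\le T\}}\min\{T^2,h(x)^{-2}\}\,dx\le300T+1.\tag{20}$$
The points with $h(x)=x-x_0$ contribute at most $1$. At the other points equality holds in (18), so $d\Phi'$ gives mass at least $1/(2h)$ to $(x-h,x+h)$.

Let $\mu=d\min(\Phi',2T)$, a measure of total mass at most $2T$, and let $s=\max(h,1/T)$. Either $\mu=d\Phi'$ on $(x-h,x+h)$, or $\Phi'$ exceeds $2T$ somewhere in that interval, which then has $\mu$-mass at least $T$. In both cases
$$s\,\mu((x-s,x+s))\ge\tfrac12.$$

Call a half-open dyadic interval $J$ *heavy* if $|J|\mu(J)\ge\frac12$. Heavy intervals have length at least $1/(4T)$, so each contains a minimal one. The minimal ones are disjoint.

Cover $(x-s,x+s)$ by two dyadic intervals of a common length in $[2s,4s)$. One of them meets $(x-s,x+s)$ and is heavy. So some minimal heavy $J$ satisfies $|J|+\operatorname{dist}(x,J)\le5s$. The integrand in (20) equals $s^{-2}$, so these points contribute at most
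$$25\sum_{J\text{ minimal}}\int_{\mathbb R}\frac{dx}{(|J|+\operatorname{dist}(x,J))^2}=75\sum_J\frac1{|J|}\le150\sum_J\mu(J)\le300T.$$
This proves (20).

**Conclusion.** Let $T=2^k$. If $T/2<a(r)\le T$, then (19) gives
$$E(r)\le\Big(\frac{64}{\psi(T/2)}+\frac1{T^2}\Big)\min\{T^2,h^{-2}\}.$$
Also $T/\psi(T/2)\le4\int_{T/4}^{T/2}dt/\psi$. Using (20) and summing over $k\ge0$ with $2^{k-1}<a(R)$ proves (5).

If $I(\infty)<\infty$, then $E$ is integrable with respect to $dr/r$, so $E(r)\to0$ outside a set of finite logarithmic measure. Applying this to $\psi/4$, in order to pass to Euclidean discs, gives (1). If $I(\infty)=\infty$, then Theorem 2(a) applied to $4\psi$ shows that (1) can fail. ∎

## 7. Proof of Theorem 5

Here $f=\sum c_nz^n$ is entire, $\mu(r)=\max|c_n|r^n$, and $\nu(r)$ is the largest index attaining this maximum. The point $z_r$ maximises $|f|$ on the whole circle $|z|=r$.

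**Necessity.** Suppose that $\int^\infty\log t\,dt/\psi=\infty$. Then $\liminf\psi(t)/t^2=0$. Also $\int^\infty\log\psi\,dt/\psi=\infty$. Otherwise $I(\infty)<\infty$, so $\psi(t)\ge t$ eventually by monotonicity, and the first integral would converge.

Put $n_0=1$. Let $q_j$ be the least positive multiple of $3$ with $q_j\ge6\sqrt{\psi(n_j+q_j)}$, and put $n_{j+1}=n_j+q_j$. Then $q_j\to\infty$. By minimality and monotonicity,
$$6\sqrt{\psi(n_j+s)}\ge\max(q_{j-1},s)-3\qquad(0\le s<q_j).$$
Since $(\log y)/y$ is eventually decreasing, for large $j$ we get
$$\int_{n_j}^{n_{j+1}}\frac{\log\psi}{\psi}\,dt\le C\int_0^\infty\frac{\log(q_{j-1}+s)}{(q_{j-1}+s)^2}\,ds\le C'\,\frac{\log q_{j-1}}{q_{j-1}}.$$
So the sequence defined by $x_0=0$ and $x_{j+1}=x_j+(\log q_j)/q_j$ tends to infinity.

Put $c_{n_0}=1$ and
$$c_n=c_{n_j}e^{-(n-n_j)x_{j+1}}\qquad\text{for } n=n_{j+1}\text{ and for }\ q_j/3\le n-n_j\le2q_j/3.$$
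Let all other coefficients vanish. The points $(n,\log c_n)$ with $c_n\ne0$ lie on a concave polygon with vertices at the $n_j$ and slopes $-x_{j+1}\to-\infty$. Hence $f$ is entire, and $\nu(r)=n_j$ for $x_j\le\log r<x_{j+1}$. We may take $z_r=r$.

For such $r$, every term with $q_j/3\le n-n_j\le2q_j/3$ is at least $q_j^{-2/3}\mu(r)$. Thus $\mu(r)/f(r)\le3q_j^{-1/3}\to0$.

Put $\delta=\psi(\nu(r))^{-1/2}$. Every $n\ne\nu$ with $c_n\neq0$ satisfies $|n-\nu|\ge\min(q_{j-1},q_j)/3\ge2/\delta$. Therefore
$$\Big|\frac1{2\delta}\int_{-\delta}^\delta\frac{f(re^{iy})}{f(r)e^{i\nu y}}\,dy\Big|
\le\frac{\mu(r)}{f(r)}+\sum_{n\ne\nu}\frac{c_nr^n}{f(r)\,|n-\nu|\delta}\le\frac12+o(1).$$
So the relative error in the disc is at least $\frac12-o(1)$ as $r\to\infty$ through all values.

**Sufficiency.** We follow the classical truncation method of [4]. Choose $t_k\to\infty$ with
$$\int_2^\infty\frac{\log t\,dt}{\max(\psi(t),\psi(t_k))}\le2^{-k},$$
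and for $t>2$ put
$$\frac1{\chi(t)}=t^{-3/2}+\sum_k\frac1{\max(\psi(t),\psi(t_k))}.$$
Then $\chi$ is nondecreasing, $\chi=o(\psi)$, $\chi(t)\le t^{3/2}$, and $\int^\infty\log t\,dt/\chi<\infty$.

For large $T=2^k$, put
$$b=\frac{\chi(T)}{\log T},\qquad H=\frac{\log T}{\sqrt{\chi(T)}},\qquad N=4\sqrt{\chi(T)}.$$
Apply Lemma 4 to $\log\mu(e^x)$, whose right derivative is $\nu(e^x)$, with $\alpha=T$ and $\beta=2T$. The exceptional set has measure at most $7T\log T/\chi(T)$, which is summable over $k$.

For the remaining $r$ with $T\le\nu(r)\le2T$, taking $t=\pm H$ gives
$$|c_n|r^n\le\mu(r)\sqrt T\,e^{-|n-\nu|H}\qquad\text{for all }n.$$
Now $NH=4\log T$, $H\ge T^{-3/4}$ and $\mu(r)\le|f(z_r)|$. Summing over $|n-\nu|>N$, we obtain
$$\frac{f(z_re^\tau)}{f(z_r)e^{\nu\tau}}=p(\tau)+O(T^{-3/4})\qquad(|\operatorname{Re}\tau|\le H/2),$$
where $p$ is a linear combination of the $e^{l\tau}$ with integers $|l|\le N$.

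Here $p(0)=1+o(1)$, and $|p|\le1+o(1)$ on the imaginary axis. By the maximum principle, $|p(\tau)|\le(1+o(1))e^{N|\operatorname{Re}\tau|}$. Schwarz's lemma on $|\tau|\le1/N$ then gives $p(\tau)=1+o(1)$ for $|\tau|=o(1/N)$. Since $\psi(\nu)^{-1/2}=o(1/N)$ and $1/N\le H/2$, the proof is complete. ∎
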